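\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Lm}{L^{\infty}_-}

\title{\bf A Short Proof of the Pathwise Taylor Expansion\\ for It\^o Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of the pathwise stochastic Taylor expansion of
Buckdahn, Bulla and Ma, with the original hypotheses and the original estimate of the
remainder. We show that the temporal remainder, once divided by the desired power of the
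time increment, satisfies the classical Kolmogorov criterion as a function of all its
variables. This reduces the theorem to a moment bound at deterministic points. No pathwise
estimate of multiple stochastic integrals and no rough path version of Kolmogorov's
criterion is needed.
\end{abstract}

\noindent{\it 2020 AMS Mathematics subject classification:} 60H05, 60G17, 60G60, 60H15.

\section{Introduction}

In \cite{BBM}, Buckdahn, Bulla and Ma established a {\it pathwise stochastic Taylor
expansion} for random fields of the form
\begin{equation}\label{field}
 \zeta(t,y)=\zeta(0,y)+\int_0^t f(r,y)\,dr+\int_0^t b(r,y)\,dB_r,
 \qquad (t,y)\in[0,T]\times\R^d,
\end{equation}
where $B$ is a real Brownian motion. Roughly, their theorem says this. {\it If $\zeta$ is
regular enough and $\frac13<\alpha<\frac12$, then $\zeta(t+h,y+k)$ differs from an
explicit polynomial in $h$, $k$ and $B_{t+h}-B_t$ by at most
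$\overline R\,(|h|+|k|^2)^{3\alpha}$. A single random variable $\overline R$, with finite
moments of all orders, serves for all $(t,y)$ and $(t+h,y+k)$ in a given bounded set.}
One may therefore expand forward or backward in time around any random point. The earlier
expansion of Buckdahn and Ma \cite{BM}, designed for stochastic viscosity solutions, was
restricted to stopping times.

Our purpose is to prove this theorem in a simpler way. Let $Z(t,s,y)$ be the remainder of
the expansion in time alone, from $t$ to $s$. At each deterministic point, It\^o calculus
readily shows that every $L^n$-norm of $Z(t,s,y)$ is at most of order $|s-t|^{3/2}$. The
difficulty is to obtain a bound for all $(t,s,y)$ at once. Kolmogorov's criterion does this
for the increments of a process, but $Z$ is not an increment. For that reason
\cite[Section 3]{BBM} reworks the dyadic chaining behind the criterion for multiple
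stochastic integrals. That argument uses an induction on their order, an identity that
splits them at an intermediate time, and Sobolev's embedding in $y$.

We regard $(t,s,y)$ as one parameter in $\R^{d+2}$, and apply the unmodified criterion to
\begin{equation}\label{quot}
 Y(t,s,y)=\frac{Z(t,s,y)}{|s-t|^{3\alpha}}.
\end{equation}
Near the diagonal $s=t$, the increments of $Y$ are small in $L^n$ because $Y$ itself is
small. Away from the diagonal, they are small because $Z$ is a polynomial in fields that are
H\"older continuous in $L^n$. A geometric mean of these two bounds no longer involves the
distance to the diagonal. Kolmogorov's criterion then gives $\sup|Y|\in L^n$, which is
exactly the uniform estimate required. The spatial increment is added afterwards by the
deterministic Taylor formula, so that \eqref{field} is never differentiated in $y$.

Finally, let us place the argument among related works. Buckdahn, Ma and Zhang \cite{BMZ}
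extended the theorem to all orders and all dimensions in the language of path derivatives.
They use recursive relations between remainders, and prove a pathwise estimate first for
processes and then for fields. Expansions of the same shape belong to the theory of
controlled rough paths and fields; see Gubinelli \cite{Gub}, Keller and Zhang \cite{KZ}, and
Dause, Friz, Jentzen and Song \cite{DFJS}. There one passes from moments to paths by a
two-parameter Garsia--Rodemich--Rumsey inequality \cite{Gub}, by the rough path Kolmogorov
criterion \cite[Theorem 3.1]{FH}, or by its higher order generalization in the appendix of
\cite{DFJS}. These tools rest on a Chen-type relation, that is, on control of
$Z(t,s)-Z(t,r)-Z(r,s)$, and they are efficient when only finitely many moments exist. In
the present theorem all moments exist, and our point is that such tools can then be
dispensed with. The idea of applying Kolmogorov's criterion to a quotient is borrowed from
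the classical proof that stochastic flows are differentiable (see Kunita \cite{Kun}), where
it is used for spatial difference quotients. The moment computation in Section~\ref{s:fwd}
is the standard It\^o--Taylor one \cite[Chapter 5]{KP}, and the backward expansion is
deduced from the forward one by moving the base point, as in \cite{BBM}. Our contribution is
the use of \eqref{quot}, through Proposition~\ref{key}.

Section 2 contains the notation and the theorem, and Section 3 the estimate for quotients.
We treat the temporal expansion, forward and backward, in Section 4 and finish the proof in
Section 5. Section 6 shows that the argument also applies to a multidimensional Brownian
motion.

\section{Preliminaries and Statement of the Main Theorem}

Fix $T>0$ and a complete probability space $(\Omega,\mathcal F,P)$ carrying a real Brownian
motion $B$, with its augmented natural filtration. We write $B_{t,s}=B_s-B_t$, whatever the
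order of $t$ and $s$. The norm of $L^n(P)$ is $\|\cdot\|_n$, and
$\Lm=\bigcap_{n\ge2}L^n(P)$. A {\it box} is a product of compact intervals, and
$\overline B_m(0)=\{y\in\R^d:|y|\le m\}$. Two further notations will be convenient.

\begin{itemize}
\item For random variables $U(\theta)$ and numbers $g(\theta)\ge0$, we write $U=\cO(g)$ if
for every $n\ge2$ there is a constant $C_n$ with $\|U(\theta)\|_n\le C_n\,g(\theta)$ for all
$\theta$. By the Cauchy--Schwarz inequality, $\cO(g)\,\cO(g')=\cO(gg')$.

\item For a box $\Theta$, we denote by $\cH(\Theta)$ the class of (scalar or vector) random
fields $U$ on $\Theta$ that have continuous paths and satisfy
\[
 U(\theta)=\cO(1),\qquad U(\theta)-U(\theta')=\cO(|\theta-\theta'|^{1/2}).
\]
\end{itemize}

We shall use It\^o's formula and the following three standard facts.

\begin{itemize}
\item[(C)] {\it If $U\in\cH(\Theta)$ and $\Phi$ is a $C^1$ function whose gradient has
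polynomial growth, then $\Phi(U)\in\cH(\Theta)$.} Indeed,
$|\Phi(u)-\Phi(u')|\le C(1+|u|+|u'|)^C|u-u'|$, and the Cauchy--Schwarz inequality applies.

\item[(I)] {\it If $u$ is progressively measurable, $t\le s$, $n\ge2$, and
$\|u_r\|_n\le A$ for $r\in[t,s]$, then}
\[
 \Big\|\int_t^su_r\,dr\Big\|_n\le A\,(s-t),\qquad
 \Big\|\int_t^su_r\,dB_r\Big\|_n\le C_nA\,(s-t)^{1/2}.
\]
This follows from the Minkowski and Burkholder--Davis--Gundy inequalities.

\item[(K)] (Kolmogorov's criterion, \cite[Theorem I.2.1]{RY}.) {\it Let
$\Theta\subset\R^N$ be a box and $n\ge2$. If random variables $Y(\theta)\in L^n$ satisfy
$\|Y(\theta)-Y(\theta')\|_n\le C|\theta-\theta'|^\eta$ on $\Theta$, with $n\eta>N$, then $Y$
has a continuous modification $\widetilde Y$, and $\sup_\Theta|\widetilde Y|\in L^n$.}
\end{itemize}

We next recall the regularity assumed in \cite[Definition 2.2]{BBM}.

\begin{defn}\label{def}
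A real random field $\zeta=\zeta_1$ on $[0,T]\times\R^d$ is {\it $3$-fold differentiable},
with generalized derivatives $\zeta_2,\zeta_3,\zeta_4$ and coefficients $(F_i,G_i)$,
$1\le i\le3$, if the following holds. Each $\zeta_i$ takes values in some $\R^{d_i}$, with
$d_1=1$, is progressively measurable for fixed $y$, and has paths of class $C^{0,3}$ in
$(t,y)$. Moreover:
\begin{itemize}
\item[(T1)] The maps $F_i,G_i:\R^d\times\R^{d_{i+1}}\to\R^{d_i}$, with arguments $(y,z)$,
are smooth and grow at most linearly, and their derivatives grow at most polynomially.
\item[(T2)] For $1\le i\le3$ there is $\zeta_{i,0}\in C^2(\R^d;\R^{d_i})$ such that
\[
 \zeta_i(t,y)=\zeta_{i,0}(y)+\int_0^tF_i(y,\zeta_{i+1}(r,y))\,dr
 +\int_0^tG_i(y,\zeta_{i+1}(r,y))\,dB_r .
\]
\item[(T3)] $\sup_{t\le T,\,|y|\le m}|D_y^j\zeta_i(t,y)|\in\Lm$ for $1\le i\le4$,
$0\le j\le3$ and $m\ge1$.
\end{itemize}
\end{defn}

After discarding a null set, we may assume that all paths have the stated regularity. We
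associate with $\zeta$ the following random fields, in which $\zeta_i$ stands for
$\zeta_i(t,y)$:
\begin{equation}\label{coef}
\begin{gathered}
 f=F_1(y,\zeta_2),\qquad b=G_1(y,\zeta_2),\qquad
 c=(D_zG_1)(y,\zeta_2)\,G_2(y,\zeta_3),\qquad a=f-\tfrac12c,\\
 p=D_y\zeta,\qquad X=D_y^2\zeta,\qquad
 q=D_yb=(D_yG_1)(y,\zeta_2)+(D_zG_1)(y,\zeta_2)\,D_y\zeta_2 .
\end{gathered}
\end{equation}

\begin{thm}[{\cite[Theorem 2.3]{BBM}}]\label{main}
Let $\zeta$ be $3$-fold differentiable, $\alpha\in(\frac13,\frac12)$ and $m\in\mathbb N$.
There is a measurable random field $R_{\alpha,m}$ on $[0,T]^2\times(\R^d)^2$ with
\begin{equation}\label{Rbar}
 \overline R_{\alpha,m}:=\sup_{t,s\in[0,T];\ y,x\in\overline B_m(0)}
 |R_{\alpha,m}(t,s,y,x)|\in\Lm,
\end{equation}
and an event of probability one on which
\begin{equation}\label{taylor}
\begin{split}
 \zeta(t+h,y+k)-\zeta(t,y)={}&ah+bB_{t,t+h}+\tfrac c2B_{t,t+h}^2
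 +\langle p,k\rangle+\tfrac12\langle Xk,k\rangle\\
 &+\langle q,k\rangle B_{t,t+h}+(|h|+|k|^2)^{3\alpha}R_{\alpha,m}(t,t+h,y,y+k)
\end{split}
\end{equation}
simultaneously for all $(t,y)$ and $(t+h,y+k)$ in $[0,T]\times\overline B_m(0)$. The
coefficients are the fields \eqref{coef} evaluated at $(t,y)$.
\end{thm}

The proof occupies Sections 3--5.

\begin{rem}
(i) The increment $h$ may have either sign. Since the event does not depend on $(t,y,h,k)$,
these may be replaced by arbitrary random variables with admissible values. A vector-valued
$\zeta$ is treated coordinate by coordinate.

(ii) Of (T1) we use only that $F_1,G_2\in C^1$, $G_1\in C^2$ and $F_2,F_3,G_3\in C^0$, with
polynomial growth of the functions and of their derivatives up to these orders. The proof
thus also covers the weaker condition (T1$'$) of \cite[Remark 2.4]{BBM}.
\end{rem}

\section{A fundamental estimate}

The following proposition is our only passage from moments to paths. It assumes no
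algebraic relation between the values of the field.

\begin{prop}\label{key}
Let $\Theta\subset\R^N$ be a box, $\rho:\Theta\to[0,\infty)$ a Lipschitz function, and
$0<\beta<\gamma$. If $Z\in\cH(\Theta)$ and $Z=\cO(\rho^\gamma)$, then there is $K\in\Lm$
such that, almost surely,
\[
 |Z(\theta)|\le K\rho(\theta)^\beta\qquad\text{for all }\theta\in\Theta .
\]
\end{prop}

\begin{proof}
Put $Y=Z/\rho^\beta$ on $\{\rho>0\}$ and $Y=0$ on $\{\rho=0\}$. At each point of
$\{\rho=0\}$ we have $Z=0$ a.s., and by continuity this holds a.s.\ at all such points
together. Thus a.s.\ $Z=\rho^\beta Y$ on $\Theta$, and it suffices to show that
$K:=\sup_\Theta|Y|$ belongs to $\Lm$.

Take two points $\theta,\theta'$, and write $\rho,Y,Z$ and $\rho',Y',Z'$ for the values
there. To estimate $Y-Y'$ we may assume that $\rho'\le\rho$ and $\rho>0$. The hypothesis
gives $Y=\cO(\rho^{\gamma-\beta})$ and $Y'=\cO(\rho^{\gamma-\beta})$. So both are $\cO(1)$,
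and
\begin{equation}\label{near}
 Y-Y'=\cO(\rho^{\gamma-\beta}).
\end{equation}
On the other hand, the function $\rho(\cdot)^\beta$ is H\"older continuous with exponent
$\varepsilon=\min(\beta,\frac12)$, whence
\begin{equation}\label{far}
 Y-Y'=\rho^{-\beta}\big[(Z-Z')-(\rho^\beta-(\rho')^\beta)\,Y'\big]
 =\cO(\rho^{-\beta}|\theta-\theta'|^\varepsilon).
\end{equation}
Raise the $L^n$-bound \eqref{near} to the power $\beta/\gamma$, raise \eqref{far} to the
power $1-\beta/\gamma$, and multiply. The powers of $\rho$ cancel, and we obtain
\[
 Y-Y'=\cO(|\theta-\theta'|^\eta),\qquad \eta=\varepsilon(1-\beta/\gamma)>0 .
\]
As $\eta$ does not depend on $n$, (K) applies for every large $n$ and gives a modification
$\widetilde Y$ with $\sup_\Theta|\widetilde Y|\in L^n$. Since $Y$ is continuous on
$\{\rho>0\}$ and vanishes elsewhere, $K$ is the supremum of $|Y|$ over a fixed countable
set. Hence $K$ is measurable and $K\le\sup_\Theta|\widetilde Y|$ a.s.
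\end{proof}

\section{Temporal Taylor expansion}

From now on $\zeta$, $\alpha$ and $m$ are as in Theorem~\ref{main}. We put
\[
 Q=[0,T]\times[-m,m]^d,\qquad \Theta=[0,T]^2\times[-m,m]^d .
\]
All $\cO$-bounds in this section are uniform in the time variables and in $y\in[-m,m]^d$.
We often omit $y$, and write $\zeta(t)$, $a_t$, $b_t$, etc. The temporal remainder is
\begin{equation}\label{Z}
 Z(t,s,y)=\zeta(s)-\zeta(t)-a_t\,(s-t)-b_tB_{t,s}-\tfrac12c_tB_{t,s}^2,
 \qquad (t,s,y)\in\Theta .
\end{equation}
We shall check the two hypotheses of Proposition~\ref{key} for $Z$, with $\rho=|s-t|$ and
$\gamma=\frac32$.

\begin{lem}\label{holder}
The fields $\zeta,f,a,b,c$ belong to $\cH(Q)$, and $Z\in\cH(\Theta)$.
\end{lem}

\begin{proof}
Let $i\le3$. The integrands in (T2) are $\cO(1)$ by (T1) and (T3), so (I) gives
$\zeta_i(s,y)-\zeta_i(t,y)=\cO(|s-t|^{1/2})$. By (T3) and the mean value inequality,
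$\zeta_i(t,x)-\zeta_i(t,y)=\cO(|x-y|)$. Thus $(y,\zeta_1,\zeta_2,\zeta_3)\in\cH(Q)$, and the
first assertion follows from (C). The field $Z$ is a polynomial in $\zeta(s)$, $\zeta(t)$,
$a_t$, $b_t$, $c_t$, $s-t$ and $B_{t,s}$. Each of these lies in $\cH(\Theta)$, so (C) gives
the second assertion too.
\end{proof}

\subsection{Forward temporal expansion}\label{s:fwd}

For fixed $y$, (T2) and It\^o's formula give $d\zeta=f\,dt+b\,dB$ and $db=e\,dt+c\,dB$,
where
\[
 e=(D_zG_1)(y,\zeta_2)F_2(y,\zeta_3)
 +\tfrac12\big\langle (D_z^2G_1)(y,\zeta_2)\,G_2(y,\zeta_3),G_2(y,\zeta_3)\big\rangle=\cO(1).
\]
Let $t\le s$. By (I) and Lemma~\ref{holder},
\begin{equation}\label{S}
 S(t,s):=b_s-b_t-c_tB_{t,s}=\int_t^se_r\,dr+\int_t^s(c_r-c_t)\,dB_r=\cO(s-t).
\end{equation}
Since $\int_t^sB_{t,r}\,dB_r=\frac12B_{t,s}^2-\frac12(s-t)$ and $a=f-\frac12c$, a second use
of (I) and Lemma~\ref{holder} yields
\begin{equation}\label{fwd}
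 Z(t,s)=\int_t^s(f_r-f_t)\,dr+\int_t^sS(t,r)\,dB_r=\cO\big((s-t)^{3/2}\big).
\end{equation}
We need these identities only almost surely for each fixed $(t,s,y)$, since we retain only
the moment bounds.

\subsection{Backward temporal expansion}

Again let $t\le s$. Adding the expressions \eqref{Z} for $Z(t,s)$ and $Z(s,t)$, we find
\begin{equation}\label{bwd}
 Z(t,s)+Z(s,t)=(a_s-a_t)(s-t)+S(t,s)B_{t,s}-\tfrac12(c_s-c_t)B_{t,s}^2 .
\end{equation}
Each of the three terms on the right is $\cO((s-t)^{3/2})$, by Lemma~\ref{holder},
\eqref{S} and $B_{t,s}=\cO((s-t)^{1/2})$. In view of \eqref{fwd}, the same is true of
$Z(s,t)$. Therefore
\begin{equation}\label{both}
 Z(t,s,y)=\cO(|s-t|^{3/2})\qquad\text{on all of }\Theta .
\end{equation}
We can now state the pathwise expansion in time, for both directions together.

\begin{prop}\label{temporal}
There is $K\in\Lm$ such that, almost surely, for all $(t,s,y)\in\Theta$,
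\[
 |Z(t,s,y)|\le K|s-t|^{3\alpha},\qquad |B_{t,s}|\le K|s-t|^{\alpha}.
\]
\end{prop}

\begin{proof}
Take $\rho=|s-t|$. By Lemma~\ref{holder} and \eqref{both}, Proposition~\ref{key} applies to
$Z$ with $(\beta,\gamma)=(3\alpha,\frac32)$. It also applies to $B_{t,s}$ with
$(\beta,\gamma)=(\alpha,\frac12)$. Let $K$ be the larger of the two random variables
obtained.
\end{proof}

\section{Temporal-spatial Taylor expansion}\label{s:space}

The rest of the argument is carried out path by path.

\begin{proof}[Proof of Theorem~\ref{main}]
Write $s=t+h$, $x=y+k$ and $\delta=|h|+|k|^2$. Let $\Delta$ be the left side of
\eqref{taylor} minus the six explicit terms on its right side. Define
$R_{\alpha,m}(t,s,y,x)=\Delta/\delta^{3\alpha}$ if $\delta>0$, and $R_{\alpha,m}=0$ if
$\delta=0$, in which case $\Delta=0$. Then \eqref{taylor} holds. The field $R_{\alpha,m}$ is
continuous on $\{\delta>0\}$, so it is jointly measurable and $\overline R_{\alpha,m}$ is
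measurable. It remains to prove \eqref{Rbar}.

Using \eqref{Z} at the point $x$, we have
\begin{align*}
 \Delta=Z(t,s,x)
 &+\big[\zeta(t,x)-\zeta(t,y)-\langle p,k\rangle-\tfrac12\langle Xk,k\rangle\big]
  +\big[b(t,x)-b(t,y)-\langle q,k\rangle\big]B_{t,s}\\
 &+\big[a(t,x)-a(t,y)\big]h+\tfrac12\big[c(t,x)-c(t,y)\big]B_{t,s}^2 .
\end{align*}
The four brackets are ordinary Taylor remainders in space, at the single time $t$. By the
chain rule, (T1) and (T3),
\[
 M:=\sup_Q\big(|D_y^3\zeta|+|D_y^2b|+|D_ya|+|D_yc|\big)\in\Lm .
\]
For $x,y\in\overline B_m(0)$, Taylor's formula therefore gives
\[
 |\Delta|\le|Z(t,s,x)|+M\big(|k|^3+|k|^2|B_{t,s}|+|k||h|+|k|B_{t,s}^2\big).
\]
Since $\delta\le T+4m^2$ and $\alpha<\frac12$, we have $|k|\le C\delta^\alpha$ and
$|h|\le C\delta^{2\alpha}$ with a deterministic constant $C$. On the event of
Proposition~\ref{temporal} we also have $|Z(t,s,x)|\le K\delta^{3\alpha}$ and
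$|B_{t,s}|\le K\delta^\alpha$. Consequently
$\overline R_{\alpha,m}\le K+C'M(1+K)^2$ a.s., with $C'$ deterministic, and the right side
belongs to $\Lm$.
\end{proof}

\section{Application to multidimensional Brownian motion}

Formula \eqref{taylor} concerns a real Brownian motion. In dimension $\ell>1$ the L\'evy
area enters the expansion, as shown in \cite{BMZ}. We close by noting that the proof above
also yields this second order expansion.

Let $B=(B^1,\dots,B^\ell)$, and let each of $G_1,G_2,G_3$ in Definition~\ref{def} have
$\ell$ columns, indicated by upper indices. Put
\[
 b^i=G_1^i(y,\zeta_2),\qquad c^{ji}=(D_zG_1^i)(y,\zeta_2)\,G_2^j(y,\zeta_3),\qquad
 a=f-\tfrac12\sum_ic^{ii}.
\]
For $t,s\in[0,T]$ in either order, define
\[
 \BB^{ji}_{t,s}=J^{ji}_s-J^{ji}_t-B^j_tB^i_{t,s},\qquad
 J^{ji}_t=\int_0^tB^j_r\,dB^i_r+\tfrac t2\,\mathbf 1_{\{i=j\}} .
\]

\begin{cor}
Theorem~\ref{main} holds in this setting, with the three terms of \eqref{taylor} that
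contain $B$ replaced by
\[
 \sum_i\big(b^i+\langle D_yb^i,k\rangle\big)B^i_{t,t+h}+\sum_{i,j}c^{ji}\,\BB^{ji}_{t,t+h}.
\]
\end{cor}

\begin{proof}
We sum over repeated indices. For $t\le s$,
\[
 \BB^{ji}_{t,s}=\int_t^sB^j_{t,r}\,dB^i_r+\tfrac12(s-t)\mathbf 1_{\{i=j\}},\qquad
 \BB^{ji}_{t,s}+\BB^{ji}_{s,t}=B^j_{t,s}B^i_{t,s}.
\]
Hence $\BB_{t,s}=\cO(|s-t|)$ for all $t,s$. By (I) and (C), $\BB\in\cH([0,T]^2)$. So
Proposition~\ref{key} gives $|\BB_{t,s}|\le K'|s-t|^{2\alpha}$ with $K'\in\Lm$.

In \eqref{Z} replace $b_tB_{t,s}+\frac12c_tB_{t,s}^2$ by
$b^i_tB^i_{t,s}+c^{ji}_t\BB^{ji}_{t,s}$, and let
$S^i(t,s)=b^i_s-b^i_t-c^{ji}_tB^j_{t,s}$. It\^o's formula gives
$db^i=e^i\,dt+c^{ji}\,dB^j$ with $e^i=\cO(1)$. Thus Lemma~\ref{holder}, \eqref{S} and
\eqref{fwd} hold as before, while \eqref{bwd} becomes
\[
 Z(t,s)+Z(s,t)=(a_s-a_t)(s-t)+S^i(t,s)B^i_{t,s}-(c^{ji}_s-c^{ji}_t)\,\BB^{ji}_{s,t}
 =\cO\big((s-t)^{3/2}\big).
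\]
Proposition~\ref{temporal} follows. In Section~\ref{s:space}, the bound on $\BB_{t,s}$ takes
the place of the bound on $B_{t,s}^2$.
\end{proof}

\end{document}
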